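\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=.95in,vmargin=.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\newcommand{\D}{\mathcal D}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}

\title{A short proof of the area--dinv symmetry of Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A single product of geometric series in \(t\)-commuting variables leads to a short construction of an involution exchanging the area and dinv of Dyck paths.
\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{word} is a finite list \(W=w_1\cdots w_n\) of nonnegative integers, its \emph{letters}. We set \(|W|=n\) and
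\[
 \area(W)=w_1+\cdots+w_n,\qquad
 \dinv(W)=\#\{i<j:\ w_i-w_j\in\{0,1\}\}.
\]
Call \(W\) a \emph{Dyck word} if it is empty, or if it begins with \(0\) and no letter exceeds its predecessor by more than one. The Dyck words with \(n\) letters form a set \(\D_n\). They are the area sequences of the Dyck paths of semilength \(n\)~\cite{Haglund}.
\end{definition}

\begin{theorem}\label{th:main}
Let \(n\ge0\). The set \(\D_n\) carries an involution \(\Phi_n\) such that \(\area(\Phi_nW)=\dinv(W)\) and \(\dinv(\Phi_nW)=\area(W)\) for all \(W\in\D_n\).
\end{theorem}

The underlying equality of cardinalities follows from the work of Garsia and Haglund~\cite{GH}. Hawkes~\cite{Hawkes} was the first to construct \(\Phi_n\). Baek, Hwang, La and Yang then found an elementary proof of the Garsia--Haiman formula~\cite{BHLY1} and derived a second construction from it~\cite{BHLY2}. Both constructions use the involution principle~\cite{GM}, and so does ours.

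We reach the symmetric recursion that underlies~\cite{Hawkes} by a shorter route. The affine and dual words of that paper, and the bijections that move them (Claims 2--8 there), are replaced by one product \(R(z)\). The key fact is that \(R(z)\) commutes with the sum of its variables, and this is a telescoping sum. No result of the papers above is assumed.

\section{Proof}

\begin{definition}
Take commuting \emph{scalars} \(q,t,x,z,z_1,z_2,\ldots\), and variables \(y_0,y_1,\ldots\) that commute with the scalars and obey
\begin{equation}\label{eq:rel}
 y_{a+1}y_a=t\,y_ay_{a+1},\qquad y_ay_b=y_by_a\quad\text{if }|a-b|\ge2.
\end{equation}
Put \(y_W=y_{w_1}\cdots y_{w_n}\). By \eqref{eq:rel} this is a power of \(t\) times \(y_V\), where \(V\) is the weakly increasing rearrangement of \(W\). A \emph{monomial} is such a \(y_V\) times a product of scalars. A \emph{series} is a formal sum of signed monomials, its \emph{terms}, in which each monomial occurs finitely often. We read \((1-u)^{-1}\) as \(1+u+u^2+\cdots\), and the inverse of a product as the product of the inverses in reverse order.
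\end{definition}

\begin{definition}
From a series \(X\) we form three others by replacing
\[
 X':\ y_a\mapsto y_{a+1}\ \text{ for all }a,\qquad\quad
 \ul X:\ y_0\mapsto ty_0,\qquad\quad
 \ev X:\ y_W\mapsto q^{\area(W)}t^{\dinv(W)}.
\]
\end{definition}

The first two operations respect products. The third agrees with \eqref{eq:rel}, since exchanging two adjacent letters \(a+1,a\) lowers dinv by one, while exchanging adjacent letters that differ by two or more preserves it. It yields a series because only finitely many words have a given area and dinv. Also by \eqref{eq:rel},
\begin{equation}\label{eq:y0}
 X'y_0=y_0\,(\ul X)'.
\end{equation}

\begin{definition}
A \emph{matching} for an equation \(X=Y\) of series is a partition of the terms of \(X-Y\) into pairs having the same monomial and opposite signs.
\end{definition}

\begin{claim}\label{cl:rules}
Matchings can be added, multiplied on either side by a series, and carried through operations that act monomial by monomial. Matchings for \(X=Y\) and \(Y=Z\) determine a matching for \(X=Z\).
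\end{claim}

\begin{proof}
For a sum take the union of the matchings. In a product keep the term of the other factor fixed. Under an operation on monomials keep the same pairs. The last statement is the involution principle. Start from a term of \(X\) or \(Z\) and follow the two matchings alternately until the walk leaves \(Y\). The walk cannot revisit a term and its monomial is constant, so it ends. In \((X-Y)+(Y-Z)\) the sign flips along each pair and between the two copies of a term of \(Y\). This is an odd number of flips in all, so the two ends may be paired.
\end{proof}

Every equation below is obtained by these rules, and by expanding and regrouping terms, from three explicit matchings. These are the telescoping of \((1-u)(1+u+u^2+\cdots)=1\), the rotation in Claim~\ref{cl:rot}, and the factorization of Dyck words in Claim~\ref{cl:dyck}. (An infinite product cancels against its inverse factor by factor, as only finitely many factors affect a given monomial.) So each equation comes with a matching, and the proof can be read as ordinary algebra.

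\begin{claim}[Rotation]\label{cl:rot}
Let \(A(z)\) be a series in each of whose terms the exponent of \(z\) equals the number of \(y\)'s. For every series \(B\),
\[
 \ev{A'(z)\,B}=\ev{B\,A(qz)},\qquad
 \ev{y_0\,A'(z)\,B}=\ev{\ul B\,A(qz)}.
\]
\end{claim}

\begin{proof}
Let \(V,W\) be words, and let \(V'\) be \(V\) with every letter raised by one. Since \((v+1)-w\in\{0,1\}\) exactly when \(w-v\in\{0,1\}\), the words \(V'W\) and \(WV\) have the same dinv. The area of the first is larger by \(|V|\). Writing a \(0\) in front of \(V'W\) keeps the area and adds the number of zeros of \(W\) to dinv.
\end{proof}

\begin{definition}
Set
\[
 e(u)=\prod_{b\ge0}(1-t^bu)^{-1},\qquad
 R(z)=e(zy_0)\,e(zy_1)\,e(zy_2)\cdots,\qquad
 D_n=\sum_{W\in\D_n}y_W,\qquad D(z)=\sum_{n\ge0}D_nz^n.
\]
Directly from these definitions,
\begin{equation}\label{eq:R}
 e(tu)=(1-u)\,e(u),\qquad R(z)=e(zy_0)\,R'(z),\qquad \ul R(z)=(1-zy_0)\,R(z).
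\end{equation}
\end{definition}

\begin{claim}\label{cl:dyck}
We have \(D(z)=\ul R(z)^{-1}R(z)=R'(z)^{-1}(1-zy_0)^{-1}R'(z)\).
\end{claim}

\begin{proof}
The last two expressions agree by \eqref{eq:R}, because \(e(zy_0)\) commutes with \(y_0\). Call their value \(E\), and omit the argument \(z\). Expanding \((1-zy_0)^{-1}=1+zy_0(1-zy_0)^{-1}\) and using \eqref{eq:y0}, we get
\[
 E=1+z\,(R')^{-1}y_0R'\,E=1+zy_0\,(\ul R^{-1}R)'\,E=1+zy_0E'E.
\]
A nonempty Dyck word factors uniquely as \(0V'W\) with \(V\) and \(W\) Dyck words, so also \(D=1+zy_0D'D\). Hence \(E=D\), by induction on the exponent of \(z\).
\end{proof}

\begin{claim}\label{cl:comm}
The series \(R(z)\) commutes with \(P=(1-t)^{-1}(y_0+y_1+y_2+\cdots)\).
\end{claim}

\begin{proof}
Form \(M_a\) and \(N_a\) by inserting \(y_a\) and \(y_ay_{a+1}\), respectively, into \(R(z)\) just after the factor \(e(zy_a)\). Put \(N_{-1}=0\). The variable \(y_a\) commutes with every factor of \(R(z)\) except \(e(zy_{a\pm1})\), and for these
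\begin{align*}
 e(zy_{a+1})\,y_a&=y_a\,e(tzy_{a+1})=(y_a-zy_ay_{a+1})\,e(zy_{a+1}),\\
 y_a\,e(zy_{a-1})&=e(tzy_{a-1})\,y_a=e(zy_{a-1})\,(y_a-zy_{a-1}y_a).
\end{align*}
Thus \(R(z)\,y_a=M_a-zN_a\) and \(y_a\,R(z)=M_a-zN_{a-1}\). The two have the same sum over \(a\ge0\).
\end{proof}

\begin{claim}\label{cl:pass}
Let \(G=R(s_1)^{\epsilon_1}\cdots R(s_m)^{\epsilon_m}\), where each \(\epsilon_i=\pm1\) and each \(s_i\) is one of \(z,z_1,z_2,\ldots\) times a monomial in \(q,t\). Then
\[
 \ul G=\sum_{j\ge0}c_j\,D_j\,G,\qquad\text{where}\qquad
 \sum_{j\ge0}c_jx^j=\prod_{i=1}^m(1-s_ix)^{\epsilon_i}.
\]
\end{claim}

\begin{proof}
Consider the operators \(\theta_GX=\ul G\,X\,G^{-1}\) and \(\partial X=XP-\ul PX\) on series. They commute with each other, since \(G\) commutes with \(P\) by Claim~\ref{cl:comm}, and hence \(\ul G\) commutes with \(\ul P\). We have \(\partial1=P-\ul P=y_0\), so \eqref{eq:R} says that
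\[
 \theta_{R(s)}1=1-sy_0=(1-s\partial)\,1.
\]
Applying \((1-s\partial)^{-1}\theta_{R(s)^{-1}}\) to this gives \(\theta_{R(s)^{-1}}1=(1-s\partial)^{-1}1\). Now \(\theta_G\) is the composite of the operators attached to the factors of \(G\), all of which commute with \(\partial\). Therefore
\[
 \ul G\,G^{-1}=\theta_G1=\prod_{i=1}^m(1-s_i\partial)^{\epsilon_i}\,1=\sum_{j\ge0}c_j\,\partial^j1.
\]
For \(G=R(z)^{-1}\) this reads \(D(z)=\sum_jz^j\,\partial^j1\), by Claim~\ref{cl:dyck}. So \(\partial^j1=D_j\), and the claim follows.
\end{proof}

\begin{definition}
Put \(G_0=1\) and
\[
 G_k=R(tz_k)^{-1}R(z_k)\;G_{k-1}\;R(qz_k)^{-1}R(qtz_k)\qquad(k\ge1),
\]
and let \(T_k=\ev{G_k}\). For \(k\ge1\) define \(c_{k,j}\) by
\begin{equation}\label{eq:c}
 \sum_{j\ge0}c_{k,j}\,x^j=\frac{1-z_kx}{(1-qz_kx)(1-tz_kx)}\;
 \prod_{i=1}^{k-1}\frac{(1-z_ix)(1-qtz_ix)}{(1-qz_ix)(1-tz_ix)}.
\end{equation}
\end{definition}

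\begin{claim}\label{cl:rec}
For \(k\ge1\) we have \(T_k=\ev{D(z_k)\,G_{k-1}}\) and, with \([z_{k+1}^j]\) denoting the coefficient of \(z_{k+1}^j\),
\begin{equation}\label{eq:rec}
 T_k=T_{k-1}+z_k\sum_{j\ge0}c_{k,j}\,[z_{k+1}^j]\,T_{k+1}.
\end{equation}
\end{claim}

\begin{proof}
Write \(z\) for \(z_k\), and let \(Y=R(tz)^{-1}R(z)\,G_{k-1}\,R(qz)^{-1}\), so that \(G_k=YR(qtz)\). By \eqref{eq:R},
\[
 (1-zy_0)^{-1}R'(z)=e(tzy_0)^{-1}R(z)=R'(tz)\,R(tz)^{-1}R(z).
\]
Substituting this into Claim~\ref{cl:dyck}, and using \((1-zy_0)^{-1}-1=zy_0(1-zy_0)^{-1}\) for the second line, we find
\begin{align*}
 D(z)&=R'(z)^{-1}\,R'(tz)\,R(tz)^{-1}R(z),\\
 D(z)-1&=z\,R'(z)^{-1}\,y_0\,R'(tz)\,R(tz)^{-1}R(z).
\end{align*}
Multiply each line on the right by \(G_{k-1}\) and apply \(\ev{\cdot}\). Then use Claim~\ref{cl:rot} to rotate first \(R'(z)^{-1}\) and next \(R'(tz)\) to the right end:
\begin{align*}
 \ev{D(z)\,G_{k-1}}&=\ev{R'(tz)\,Y}=\ev{Y\,R(qtz)}=T_k,\\
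 \ev{D(z)\,G_{k-1}}-T_{k-1}&=z\,\ev{y_0\,R'(tz)\,Y}=z\,\ev{\ul Y\,R(qtz)}.
\end{align*}
The first line is the first assertion. In the second, Claim~\ref{cl:pass} gives \(\ul Y=\sum_jc_{k,j}D_jY\), so
\[
 T_k-T_{k-1}=z\sum_{j\ge0}c_{k,j}\,\ev{D_j\,G_k}.
\]
Finally \(\ev{D_j\,G_k}=[z_{k+1}^j]\,T_{k+1}\), by the first assertion for \(k+1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Call a series in the scalars \emph{symmetric} once we have a matching between it and its image under \(q\leftrightarrow t\). Each \(c_{k,j}\) is symmetric: in \eqref{eq:c}, exchange the two geometric series belonging to each \(z_i\). Let \(T_k^{(n)}\) be the part of \(T_k\) of total degree \(n\) in \(z_1,z_2,\ldots\), with \(T_k^{(-1)}=0\). Since \(c_{k,j}\) is homogeneous of degree \(j\) in these variables, \eqref{eq:rec} gives
\[
 T_k^{(n)}=T_{k-1}^{(n)}+z_k\sum_{j\ge0}c_{k,j}\,[z_{k+1}^j]\,T_{k+1}^{(n-1)}.
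\]
As \(T_0=1\), induction on \(n\), and for fixed \(n\) on \(k\), shows with Claim~\ref{cl:rules} that every \(T_k^{(n)}\) is symmetric.

By Claim~\ref{cl:rec} we have \(T_1=\ev{D(z_1)}\), so we obtain a matching for
\[
 \sum_{W\in\D_n}q^{\area(W)}t^{\dinv(W)}=\sum_{W\in\D_n}t^{\area(W)}q^{\dinv(W)}.
\]
All terms on both sides are positive. The matching is therefore a bijection \(\psi\colon\D_n\to\D_n\) that exchanges area and dinv. Let \(\Phi_n\) act as \(\psi\) on the words with \(\area<\dinv\), as \(\psi^{-1}\) on those with \(\area>\dinv\), and as the identity on the rest. Then \(\Phi_n\) is an involution, and it exchanges the two statistics.
\end{proof}

\section*{Acknowledgements}
The closest earlier work is~\cite{Hawkes}. From it we take the underline, the rotation (Claim~1 there; compare the recursion of Hicks~\cite{Hicks}), and the plan of passing a Dyck word across the other factors. Iterating \eqref{eq:rec} gives in essence the sum over ``archives'' of that paper, which has the form of the Tesler matrix formula of Gorsky and Negu\c{t}~\cite{GN}. Claim~\ref{cl:rules} is the standard calculus of signed sets~\cite{GM,FiK}. The passage from \(\psi\) to \(\Phi_n\) also appears in~\cite{BHLY2}.

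The series \(e(u)\) is the quantum dilogarithm~\cite{FaK}. Ordered products like \(R(z)\) are known as Baxter operators for the open \(q\)-Toda chain~\cite{SS}, and Claim~\ref{cl:comm} is a version of their commutation with the first Hamiltonian. Claim~\ref{cl:dyck} is modelled on the familiar expression of Catalan-type generating functions as quotients of \(q\)-series; see for instance~\cite{Reineke}. What is new here is the use of \(R(z)\) and of the operator \(\partial\) to derive the recursion.

\end{document}
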